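\documentclass[11pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\U}{\mathbb{U}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\LB}{\mathcal{B}}
\newcommand{\LF}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\SLE}{\mathrm{SLE}}
\newcommand{\capa}{\mathrm{cap}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\epsilon}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

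\begin{document}

\title{Commutation relation for random spanning trees:\\ a characterization of the uniform spanning tree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In Wilson's algorithm, each branch of the uniform spanning tree joins the earlier ones at a point sampled from harmonic measure, whatever the order of the branches. We prove that this property characterizes the scaling limit. A random tree of simple curves in a simply connected domain whose branches attach according to harmonic measure is the continuum wired uniform spanning tree. We assume neither conformal invariance nor a Markov property along the branches. The result follows from the classification of the solutions of a linear commutation relation for measures on a single curve: they are the mixtures of radial $\SLE_2$ weighted by the Poisson kernel. As a second consequence, radial $\SLE_2$ is the only conformally invariant law for which two steps of Wilson's algorithm commute.
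\end{abstract}

\tableofcontents

\section{Introduction}

Several scaling limits of planar lattice models are determined by a short list of axioms. Schramm~\cite{Sch00} showed that a conformally invariant curve which is Markovian under partial exploration is an $\SLE_\kappa$. Dub\'edat~\cite{Dub07} treated several curves growing from the boundary, under the requirement that the order of growth does not matter. Sheffield and Werner~\cite{SW12} treated ensembles of simple loops, whose Markov property involves only complete loops. In this article, we solve the corresponding problem for spanning trees.

The wired uniform spanning tree (UST) is generated by Wilson's algorithm~\cite{Wil96}, and its scaling limit is conformally invariant~\cite{LSW04}. Given finitely many complete branches, the rest of the tree is a wired UST in the slit domain. Is there any other conformally invariant random tree with this Markov property? Schramm's argument does not apply, because nothing is assumed about a partially explored branch. To our knowledge, the question has not been answered before. We show that the answer is no, and that only one consequence of the axioms is needed: branches attach to each other according to harmonic measure.

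\paragraph*{Curve spaces.}
A \emph{segment} in the unit disc $\U$ is a continuous injective map $\sigma:[0,1]\to\overline{\U}$ with $\sigma(0)\in\partial\U$ and $\sigma(0,1]\subset\U$, modulo increasing reparameterization. We call $\sigma(0)$ its \emph{root} and $\sigma(1)$ its \emph{tip}, and we also write $\sigma$ for the set $\sigma(0,1]$. For $b\in\sigma$, we denote by $\sigma^b$ the initial segment of $\sigma$ with tip $b$. A \emph{branch of $z$} is a segment with tip $z$. The space of segments carries the uniform metric modulo reparameterization and its Borel $\sigma$-algebra.

Segments in a simply connected domain $\Omega\subsetneq\mathbb{C}$ are conformal images of segments in $\U$; their roots are prime ends. We state the results in $\U$. They transfer to $\Omega$ by a conformal map.

\paragraph*{Harmonic measure.}
Let $K$ be a finite union of segments. We denote by $\omega_K(w,\cdot)$ the law of the first point of $K$ visited by Brownian motion started from $w$ and killed when it leaves the domain. This is a measure on $K$ of mass at most one, and it equals $\delta_w$ if $w\in K$. The Poisson kernel of $\U$ is $H(z,x)=(1-|z|^2)/|x-z|^2$.

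\paragraph*{Wilson's algorithm.}
Suppose that a law $\QQ(\Omega;z)$ on branches of $z$ is given for every simply connected $\Omega\subsetneq\mathbb{C}$ and every $z\in\Omega$. Wilson's algorithm builds branches of $z_1,\dots,z_k\in\U$ one at a time. Let $K$ be the union of the first $j-1$ branches.
\begin{itemize}
\item If $z_j\in K$, its branch is the initial segment in $K$ with tip $z_j$.
\item Otherwise, sample a curve from $\QQ(\U\setminus K;z_j)$. If its root is a point $b\in K$, prefix it with the initial segment in $K$ with tip $b$.
\end{itemize}
Denote by $\PP(x;z)$ the law of radial $\SLE_2$ in $\U$ from $x$ to $z$. Denote by $\PP(\Omega;z)$ the law of radial $\SLE_2$ in $\Omega$ to $z$, with the root sampled from harmonic measure seen from $z$. We use the following consequence of~\cite{Sch00,LSW04}, stated in~\cite[Section~2.2]{BLR20}:
\begin{equation}\label{eqn::wilson}
\text{if }\QQ(\Omega;z)=\PP(\Omega;z),\text{ the joint law of the }k\text{ branches does not depend on their order.}
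\end{equation}
These joint laws are the scaling limits of the branches of the wired UST, and they define the \emph{continuum wired UST}. Fact~\eqref{eqn::wilson} enters only in the existence halves of our theorems.

\subsection{Classification of commutation relation for branches}

Throughout, $Q$ is a countable dense subset of $\U$. We write $\mu[F]$ for the integral of $F$ against $\mu$, and $|\mu|$ for the total mass.

\begin{definition}[Commutation relation]\label{def::commutation}
For each $z\in Q$, let $\mu_z$ be a finite measure on branches of $z$. For $z,w\in Q$, define a measure $\Theta_{z,w}$ on segments by
\begin{equation}\label{eqn::Theta}
\Theta_{z,w}[F]=\int\mu_z(\ud\gamma)\int_\gamma F(\gamma^b)\,\omega_\gamma(w,\ud b).
\end{equation}
We say that the family $(\mu_z)_{z\in Q}$ \emph{commutes} if $\Theta_{z,w}=\Theta_{w,z}$ for all $z,w\in Q$.
\end{definition}

If we sample the branch of $z$ and attach the branch of $w$ to it by harmonic measure, then $\Theta_{z,w}$ is the law of the part they have in common. The relation asks that this law be the same in the two orders. It is a counterpart of Dub\'edat's relation~\cite{Dub07} for curves aimed at different interior points.

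\begin{theorem}\label{thm::classification}
A family $(\mu_z)_{z\in Q}$ commutes if and only if there is a finite measure $m$ on $\partial\U$ such that
\begin{equation}\label{eqn::classification}
\mu_z=\int_{\partial\U}H(z,x)\,\PP(x;z)\,m(\ud x),\qquad\text{for all }z\in Q.
\end{equation}
In particular, the only commuting family of probability measures is $\mu_z=\PP(\U;z)$.
\end{theorem}

Schramm's identification of $\SLE_2$ in~\cite{Sch00} assumes conformal invariance, and it takes the Markov property along the curve and the value of $\kappa$ from the discrete model. The proof in~\cite{LSW04} derives a martingale observable from the random walk that generates the curve. A different characterization, by adding Brownian loops to the curve, was conjectured in~\cite{SS18} and proved for chordal $\SLE_2$ in~\cite[Theorem~1.8]{Cai26}. Theorem~\ref{thm::classification} assumes no invariance, no Markov property and no coupling with a Brownian path. We will prove it in Section~\ref{subsec::classification}.

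\medbreak
The argument has two steps.
\begin{itemize}
\item The main step is Proposition~\ref{prop::target}: on initial segments, the density of $\mu_w$ with respect to $\mu_z$ is a ratio of Poisson kernels. We obtain it by applying the commutation relation to auxiliary points close to the tip. The difficulty is that no regularity of the curves is known. For instance, they might creep along their own past, or make long excursions before reaching an auxiliary point.
\item This density is a martingale, and its first two Taylor coefficients identify the driving function. This is the continuum form of the argument of~\cite{LSW04}.
\end{itemize}

\subsection{Characterization of the uniform spanning tree}

A \emph{tree} on $Q$ is a family $(\gamma_z)_{z\in Q}$, where $\gamma_z$ is a branch of $z$, such that $\gamma_z\cap\gamma_w$ is either empty or a common initial segment for all $z,w\in Q$. For a finite set $S\subset Q$, put $K_S=\bigcup_{s\in S}\gamma_s$. If $\gamma_z$ meets $K_S$, let $X(z,S)$ be the tip of the segment $\gamma_z\cap K_S$.

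\begin{definition}[Harmonic attachments]\label{def::harmonic}
A random tree on $Q$ has \emph{harmonic attachments} if the following holds for every finite $S\subset Q$ and every $z\in Q$. Given $(\gamma_s)_{s\in S}$, the law of $X(z,S)$, restricted to the event that $\gamma_z$ meets $K_S$, is $\omega_{K_S}(z,\cdot)$.
\end{definition}

\begin{theorem}\label{thm::tree}
A random tree on $Q$ has harmonic attachments if and only if it has the law of the branches $(\gamma_z)_{z\in Q}$ of the continuum wired UST.
\end{theorem}

If the condition is imposed along only one enumeration of $Q$, there are many solutions: one may attach hyperbolic geodesics, for example. On a finite graph, the analogue of Theorem~\ref{thm::tree} for attachment edges is elementary, since it prescribes the probability of adding each single edge to a subtree. That argument has no continuum version. We will prove Theorem~\ref{thm::tree} in Section~\ref{subsec::tree}.

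\subsection{Conformally invariant Wilson's algorithm}

The following theorem answers the question raised at the beginning. Indeed, for a tree with the Markov property, Wilson's algorithm gives the same law in every order.

\begin{theorem}\label{thm::conformal}
Suppose that the laws $\QQ(\Omega;z)$ are conformally invariant. Suppose that for all distinct $z,w\in\U$, Wilson's algorithm gives the same law to the pair $(\gamma_z,\gamma_w)$ in the two orders. Then $\QQ(\Omega;z)=\PP(\Omega;z)$ for all $\Omega$ and $z$.
\end{theorem}

The axioms in~\cite{Sch00,SW12} leave a free parameter $\kappa$, whereas here they force $\kappa=2$. We will prove Theorem~\ref{thm::conformal} in Section~\ref{subsec::conformal}.

\paragraph*{Outline.}
Section~\ref{sec::pre} fixes notation for Loewner chains and collects four estimates on harmonic measure. Section~\ref{sec::target} proves the formula for a change of target point. Section~\ref{sec::proofs} deduces Theorems~\ref{thm::classification}, \ref{thm::tree} and~\ref{thm::conformal}.

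\section{Preliminaries}\label{sec::pre}

\subsection{Radial Loewner chain}

The \emph{capacity} $\capa(\sigma)$ of a segment $\sigma$ in $\U$ is minus the logarithm of the conformal radius of $\U\setminus\sigma$ seen from $0$, with $\capa(\sigma)=\infty$ if $0\in\sigma$. The capacity of an initial segment starts from zero, and it is continuous and strictly increasing as long as it is finite.

For $0<t<\capa(\sigma)$, let $\sigma[t]$ be the initial segment of capacity $t$. Let $g_t:\U\setminus\sigma[t]\to\U$ be the conformal map with $g_t(0)=0$ and $g_t'(0)=\ee^t$, and let $U_t\in\partial\U$ be the image of the tip of $\sigma[t]$. Let $U_0$ be the root and $g_0$ the identity. Then $U$ is continuous, it determines the curve, and
\begin{equation}\label{eqn::loewner}
\partial_tg_t=g_t\,\frac{U_t+g_t}{U_t-g_t}.
\end{equation}
Under $\PP(x;0)$, we have $U_t=x\exp(\ii\sqrt2B_t)$ for a standard Brownian motion $B$. See~\cite[Section~2.1]{LSW04} for these facts. Set
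\begin{equation}\label{eqn::M}
\varphi_t=\ii\,\frac{U_t-g_t}{U_t+g_t},\qquad
M_t(w)=\Re\frac{U_t+g_t(w)}{U_t-g_t(w)}=\frac{\Im\varphi_t(w)}{|\varphi_t(w)|^2}.
\end{equation}
Thus $\varphi_t$ maps $\U\setminus\sigma[t]$ onto the upper half-plane $\HH$, sending the tip to $0$ and the origin to $\ii$.

Fix $T>0$ and $|w|\le\ee^{-T}/8$. By Koebe's quarter theorem, a segment of capacity $t$ avoids the disc $B(0,\ee^{-t}/4)$. Hence every branch of $w$ has capacity larger than $T$. The Schwarz lemma also gives $|g_t(w)|\le1/2$ for $t\le T$, so that
\begin{equation}\label{eqn::Mbound}
|\varphi_t(w)|\ge1/3,\qquad 0<M_t(w)\le3,\qquad\text{for }t\le T.
\end{equation}

\subsection{Estimates on harmonic measure}

Let $d$ be the hyperbolic distance in $\HH$, with length element $|\ud x|/\Im x$, and let $\LB(y,r)$ be the closed hyperbolic ball. The functions $\log\Im x$ and $\log|x|$ are $1$-Lipschitz for $d$. The letter $C$ denotes universal constants.

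\begin{lemma}\label{lem::harmonic}
Let $\eta$ be a segment in $\HH$ with root $0$.
\begin{itemize}
\item[(1)] There is a universal $c_1>0$ such that if $\eta$ meets $\LB(y,1)$, then $\omega_\eta(y,\eta\cap\LB(y,2))\ge c_1$.
\item[(2)] Brownian motion from $x$ hits $\LB(y,2)$ before $\R$ with probability at most $C\Im x\,\Im y/|x-y|^2$.
\item[(3)] For each $r>0$ there is $c(r)>0$ such that if $\eta\not\subset B(0,r)$, then $\omega_\eta(\ii,\eta)\ge c(r)$.
\item[(4)] If $\eta\subset B(0,\rho)$ with $\rho\le1/10$, then for every Borel set $E\subset\eta$ and every $x\in\HH$ with $|x|\ge1/3$,
\[
\Big|\omega_\eta(x,E)-\frac{\Im x}{|x|^2}\,\omega_\eta(\ii,E)\Big|\le C\rho\,\omega_\eta(\ii,E).
\]
\end{itemize}
\end{lemma}

\begin{proof}
(1) With a probability $c_1>0$ that does not depend on $y$, Brownian motion from $y$ closes a loop around $\LB(y,1)$ before it leaves $\LB(y,2)$. The curve $\eta$ meets every such loop.

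(2) The Green's function of $\HH$ satisfies
\[
G(x,y)=\frac12\log\Big(1+\frac{4\Im x\,\Im y}{|x-y|^2}\Big)\le\frac{2\Im x\,\Im y}{|x-y|^2}.
\]
The function $G(\cdot,y)$ is positive and superharmonic, and it is bounded below on $\LB(y,2)$ by a universal positive constant. Optional stopping gives the claim.

(3) Consider Brownian motion from $\ii$ between its last visit to the imaginary axis and its exit from $\HH$. With a probability $2c(r)>0$, this piece lies in $B(0,r)$. In that case, the piece and its mirror image in the imaginary axis together separate $0$ from $\{|x|\ge r\}$ in $\HH$, so one of them meets $\eta$. The claim follows by reflection symmetry.

(4) The function $\omega_\eta(\cdot,E)$ is bounded, non-negative and harmonic in $\HH\setminus\overline{B(0,\rho)}$, and it vanishes on $\R\setminus[-\rho,\rho]$. The map $J(x)=x+\rho^2/x$ sends this domain onto $\HH$. Hence there is a function $k\ge0$ such that
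\[
\omega_\eta(x,E)=\int_{-2\rho}^{2\rho}\frac{\Im J(x)}{|J(x)-s|^2}\,k(s)\,\ud s.
\]
Uniformly in $|s|\le2\rho$ and $|x|\ge1/3$, the ratio of the kernel to $\Im x/|x|^2$ is $1+O(\rho)$ and is bounded away from zero. Since $\Im x/|x|^2\le3$, comparing $x$ with $\ii$ gives the claim.
\end{proof}

\section{Change of target point}\label{sec::target}

In this section we compare the measures $\mu_0$ and $\mu_w$ for $w$ near the origin. Fix a commuting family $(\mu_z)_{z\in Q}$ with $0\in Q$. Fix $T>0$ and $w\in Q$ with $|w|\le\ee^{-T}/8$. Both $\mu_0$ and $\mu_w$ are carried by the segments $\gamma$ of capacity larger than $T$. On this set, let $\LF_t$ be the $\sigma$-algebra generated by $\gamma[t]$ for $0<t<T$, and let $\LF_0$ be generated by the root. We abbreviate $M_t=M_t(w)$.

\begin{proposition}\label{prop::target}
For every $t\in[0,T)$ and every $E\in\LF_t$, we have
\begin{equation}\label{eqn::target}
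\mu_w[E]=\mu_0[M_t\one_E].
\end{equation}
\end{proposition}

The idea is to attach the branch of a point $u$ just beyond the tip of $\gamma[t]$. By commutation, we may sample the branch of $u$ first. The target point then enters only through harmonic measure on that branch, and changing the target from $0$ to $w$ costs a factor close to $M_t$. Since we do not know where the curve goes after time $t$, we use a weighted family of points $u$ selected by the curve itself.

We construct the weights in Section~\ref{subsec::weights}. We prove Proposition~\ref{prop::target} in Section~\ref{subsec::target}, using two estimates which are established in Sections~\ref{subsec::weight_estimate} and~\ref{subsec::long}.

\subsection{Auxiliary points and their weights}\label{subsec::weights}

Fix $t\in(0,T)$, $\rho\in(0,1/10]$ and $\eps>0$. Let $\sigma$ be a segment with $\capa(\sigma)>t$. We write $\hat u=\varphi_t(u)$ for $u\in\U\setminus\sigma[t]$, and $\hat\sigma=\varphi_t(\sigma\setminus\sigma[t])$. Then $\hat\sigma$ is a bounded segment in $\HH$ with root $0$.

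\paragraph*{The net.}
Fix an enumeration of $Q$, and a maximal set $Y\subset\HH$ whose points are at mutual hyperbolic distance at least $1/2$. For $y\in Y$, let $q(y)$ be the first $u\in Q\setminus\sigma[t]$ with $d(\hat u,y)<1/4$. The map $q$ is injective, and it depends on $\sigma$ only through $\sigma[t]$. We call the points of $q(Y)$ \emph{net points}, and we give them the mass
\[
\theta(u)=(\Im\hat u)^2.
\]
Every point of $\HH$ is within hyperbolic distance $3/4$ of $\hat u$ for some net point $u$. Every hyperbolic ball of radius $3$ contains at most $C_0$ of the points $\hat u$, where $C_0$ is universal. Moreover, $\theta(u)$ is comparable to the Euclidean area of the disjoint open balls of hyperbolic radius $1/4$ around the points of $Y$. Hence the net points with $\hat u$ in a bounded set have finite total mass.

\paragraph*{The selection.}
We say that $\sigma$ \emph{reaches} a net point $u$ if $\hat\sigma$ meets $\LB(\hat u,2)$. In this case, let $\sigma\langle u\rangle$ be the shortest initial segment of $\sigma$ that reaches $u$. Its capacity is larger than $t$. Define
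\[
\Lambda(\sigma)=\sum_{u\text{ reached by }\sigma}\theta(u)\in(0,\infty).
\]
This quantity is modeled on the Whitney-type areas which are compared with half-plane capacity in~\cite{LLN09,RW14}; we will not need that comparison. We say that $\sigma$ \emph{selects} $u$ if it reaches $u$ and
\[
\Lambda(\sigma\langle u\rangle)\le\eps,\qquad \widehat{\sigma\langle u\rangle}\subset B(0,\ee^{-4}\rho).
\]
For $u\in Q$, put $f_\eps(u,\sigma)=\theta(u)/\eps$ if $\sigma$ selects $u$. In all other cases, including $\capa(\sigma)\le t$, put $f_\eps(u,\sigma)=0$. These weights have three properties.
\begin{itemize}
\item[(F1)] We have $\sum_uf_\eps(u,\sigma)\le1$. Indeed, any finitely many selected points are all reached by the longest of their segments $\sigma\langle u\rangle$, so their total mass is at most $\eps$.
\item[(F2)] For $b\in\sigma$, we have $f_\eps(u,\sigma^b)=f_\eps(u,\sigma)$ if $\sigma^b$ reaches $u$, and $f_\eps(u,\sigma^b)=0$ otherwise.
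\item[(F3)] If $\sigma$ selects $u$, then $\Im\hat u\le\sqrt\eps$ and $|\hat u|\le\ee^{-2}\rho$.
\end{itemize}
The \emph{total weight} of $\sigma$ is
\begin{equation}\label{eqn::A}
A_\eps(\sigma)=\sum_{u\in Q}\int_\sigma f_\eps(u,\sigma^b)\,\omega_\sigma(u,\ud b).
\end{equation}
It lies in $[0,1]$ by (F1) and (F2).

\subsection{Proof of Proposition~\ref{prop::target}}\label{subsec::target}

\begin{proof}[Proof of Proposition~\ref{prop::target}]
Fix $t\in(0,T)$ and $\rho\in(0,1/10]$. Lemma~\ref{lem::weight} below gives a universal constant $c_2>0$ with the following property. If $\capa(\sigma)>t$ and $\sigma$ is an initial segment of $\sigma'$, then
\begin{equation}\label{eqn::weight}
\liminf_{\eps\to0}A_\eps(\sigma)\ge c_2,\qquad\lim_{\eps\to0}\big(A_\eps(\sigma')-A_\eps(\sigma)\big)=0.
\end{equation}
Define the set of \emph{long} branches by $\LL=\{\gamma:\capa(\gamma)>t,\ \hat\gamma\not\subset B(0,\rho)\}$. Lemma~\ref{lem::long} below gives
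\begin{equation}\label{eqn::long}
R_\eps:=\sum_{u\in Q}\mu_u\big[f_\eps(u,\gamma)\one_{\LL}\big]\longrightarrow0,\qquad\text{as }\eps\to0.
\end{equation}

\medbreak
First, we prove a weighted form of~\eqref{eqn::target}. Let $k$ be a bounded Borel function of $\gamma[t]$, and let $p\in\{0,w\}$. For each $u\in Q$, apply the relation $\Theta_{p,u}=\Theta_{u,p}$ to the function $kf_\eps(u,\cdot)$. Summing over $u$ and using (F2), we obtain
\begin{equation}\label{eqn::swap}
\mu_p[kA_\eps]=\sum_{u\in Q}\mu_u\big[k\,f_\eps(u,\gamma)\,\omega_\gamma(p,E_u)\big],\qquad\text{where }E_u=\{b\in\gamma:\gamma^b\text{ reaches }u\}.
\end{equation}
The set $E_u$ is contained in $\gamma\setminus\gamma[t]$. Suppose that $\capa(\gamma)>t$ and $\gamma\notin\LL$. By conformal invariance of harmonic measure, \eqref{eqn::M}, \eqref{eqn::Mbound} and Lemma~\ref{lem::harmonic}~(4),
\[
\big|\omega_\gamma(w,E_u)-M_t\,\omega_\gamma(0,E_u)\big|\le C\rho\,\omega_\gamma(0,E_u).
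\]
If $\gamma\in\LL$, the left side is at most $4$. Now let $h$ be a Borel function of $\gamma[t]$ with $|h|\le1$. We use~\eqref{eqn::swap} for $(p,k)=(w,h)$, $(0,hM_t)$ and $(0,1)$ to get
\begin{equation}\label{eqn::weighted}
\big|\mu_w[hA_\eps]-\mu_0[hM_tA_\eps]\big|\le C\rho\,\mu_0[A_\eps]+4R_\eps\le C\rho|\mu_0|+4R_\eps.
\end{equation}
Fix $s\in(t,T)$. By the second part of~\eqref{eqn::weight} and bounded convergence, we may replace $A_\eps(\gamma)$ by $A_\eps(\gamma[s])$ as $\eps\to0$. Together with~\eqref{eqn::long}, this gives
\begin{equation}\label{eqn::weighted2}
\limsup_{\eps\to0}\Big|\mu_w\big[hA_\eps(\gamma[s])\big]-\mu_0\big[hM_tA_\eps(\gamma[s])\big]\Big|\le C\rho|\mu_0|.
\end{equation}

\medbreak
Next, we remove the weight. Let $\lambda=\mu_0+\mu_w$, and let $Z_s\in[0,1]$ be the density of $\mu_w$ with respect to $\lambda$ on $\LF_s$. The density of $\mu_0$ is then $1-Z_s$. Put
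\[
\Delta=Z_t-M_t(1-Z_t),\qquad h=\operatorname{sgn}\Delta.
\]
Since $A_\eps(\gamma[s])$ is $\LF_s$-measurable, the difference inside the absolute value in~\eqref{eqn::weighted2} equals
\[
\lambda\Big[hA_\eps(\gamma[s])\big(\Delta+(1+M_t)(Z_s-Z_t)\big)\Big]\ge\lambda\big[A_\eps(\gamma[s])\,|\Delta|\big]-4\lambda\big[|Z_s-Z_t|\big].
\]
Fatou's lemma and the first part of~\eqref{eqn::weight} give
\[
c_2\,\lambda[|\Delta|]\le C\rho|\mu_0|+4\lambda\big[|Z_s-Z_t|\big].
\]
The constants $c_2$ and $C$ do not depend on $\rho$, so we may let $\rho\to0$.

The process $Z$ is a bounded martingale under the finite measure $\lambda$. Hence $\lambda[(Z_s-Z_t)^2]=\lambda[Z_s^2]-\lambda[Z_t^2]$, and $s\mapsto\lambda[Z_s^2]$ is non-decreasing. If $t$ is a continuity point of this function, we let $s\downarrow t$ and find that $\Delta=0$ almost everywhere. This proves~\eqref{eqn::target} for all $t\in(0,T)$ outside a countable set.

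Finally, let $t\in[0,T)$ be arbitrary and $E\in\LF_t$. Choose $t_n\downarrow t$ outside the countable set. Since $M$ is bounded and continuous, we have $\mu_w[E]=\mu_0[M_{t_n}\one_E]\to\mu_0[M_t\one_E]$.
\end{proof}

\subsection{Estimate on the total weight}\label{subsec::weight_estimate}

The next lemma is deterministic.

\begin{lemma}\label{lem::weight}
Both assertions in~\eqref{eqn::weight} hold, with $c_2=c_1/(\ee^6C_0)$.
\end{lemma}

\begin{proof}
For $t<s<\capa(\sigma)$, put $\ell(s)=\Lambda(\sigma[s])$. This function is positive and non-decreasing. It is right-continuous because the balls $\LB(\hat u,2)$ are closed. Each net point is reached strictly after capacity $t$, if at all, so $\ell(t+)=0$ by dominated convergence. For small $\eps$, let $s_\eps=\inf\{s:\ell(s)>\eps\}$. Then
\[
s_\eps>t,\qquad\ell(s_\eps)\ge\eps,\qquad\ell\le\eps\text{ on }(t,s_\eps),\qquad s_\eps\to t\text{ as }\eps\to0.
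\]
Take $\eps$ so small that $\widehat{\sigma[s_\eps]}\subset B(0,\ee^{-4}\rho)$.

Let $u$ be a net point reached by $\sigma[s_\eps]$. Choose a net point $u'$ such that $\hat u'$ is within distance $1$ of the tip of $\widehat{\sigma\langle u\rangle}$. The curve enters $\LB(\hat u',2)$ strictly before it enters $\LB(\hat u',1)$. Hence $u'$ is reached strictly before capacity $s_\eps$, and so it is selected.

Since $\hat\sigma$ meets $\LB(\hat u',1)$, Lemma~\ref{lem::harmonic}~(1) applies. For every $b\in\sigma$ with $\hat b\in\LB(\hat u',2)$, the segment $\sigma^b$ reaches $u'$. By (F2), the point $u'$ therefore contributes at least $c_1\theta(u')/\eps$ to~\eqref{eqn::A}. We have $d(\hat u,\hat u')\le3$, so $\theta(u)\le\ee^6\theta(u')$ and the map $u\mapsto u'$ is at most $C_0$-to-one. Thus
\[
A_\eps(\sigma)\ge\frac{c_1}{\ee^6C_0}\cdot\frac{\ell(s_\eps)}{\eps}\ge c_2.
\]

\medbreak
For the second assertion, take $\eps<\Lambda(\sigma)$. If $u$ is reached by $\sigma'$ but not by $\sigma$, then $\Lambda(\sigma'\langle u\rangle)\ge\Lambda(\sigma)>\eps$. Hence $\sigma$ and $\sigma'$ select the same points. The set $\widehat{\sigma'}\setminus\hat\sigma$ lies in $\{\Im x\ge a\}$ for some $a>0$ independent of $\eps$. If $u$ is selected, then by (F3) Brownian motion from $\hat u$ reaches height $a$ before $\R$ with probability at most $\sqrt\eps/a$. Outside this event, it has the same first hitting point on $\hat\sigma$ and on $\widehat{\sigma'}$, or it hits neither. By (F1), we obtain $|A_\eps(\sigma')-A_\eps(\sigma)|\le\sqrt\eps/a$.
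\end{proof}

\subsection{Estimate on long branches}\label{subsec::long}

A long branch of $u$ passes close to a net point $v$ that is far from $u$, so the branch of $v$ has a good chance to attach to it. In the opposite order, this event requires Brownian motion from $u$ to travel far, which is unlikely.

\begin{lemma}\label{lem::long}
There is a finite constant $C(\rho)$ such that $R_\eps\le C(\rho)|\mu_0|\sqrt\eps$. In particular, \eqref{eqn::long} holds.
\end{lemma}

\begin{proof}
Let $\Gamma=\{x\in\HH:|x|=\rho\}$ and $Y_\rho=\{y\in Y:d(y,\Gamma)\le1/2\}$. The semicircle $\Gamma$ is a hyperbolic geodesic, and its height at signed distance $r$ from $\ii\rho$ is $\rho/\cosh r$. Since $Y$ is separated,
\begin{equation}\label{eqn::sumY}
\sum_{y\in Y_\rho}\Im y\le C\rho.
\end{equation}
Let $y\in Y_\rho$ and $v=q(y)$. Then $|\hat v|\ge\ee^{-1}\rho$ and $\Im\hat v\le2\Im y$. Consequently, $\LB(\hat v,2)$ is disjoint from $B(0,\ee^{-4}\rho)$. By (F3), every selected point $u$ satisfies $|\hat u-\hat v|\ge\rho/5$.

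For $u,v\in Q$ and $y\in Y_\rho$, define two functions of a segment $\sigma$ with tip $b$:
\[
G_{v,y}(\sigma)=\one\{\capa(\sigma)>t,\ q(y)=v\},\qquad
F_{u,v,y}(\sigma)=f_\eps(u,\sigma)\,G_{v,y}(\sigma)\,\one\{\hat b\in\LB(\hat v,2)\}.
\]

\medbreak
First, we bound $R_\eps$ by the measures $\Theta_{u,v}$. Suppose that $\gamma\in\LL$ selects $u$. The curve $\hat\gamma$ meets $\Gamma$, so it meets $\LB(\hat v,1)$ for some $y\in Y_\rho$ and $v=q(y)$. All its visits to $\LB(\hat v,2)$ occur after the tip of $\gamma\langle u\rangle$, because until then it stays in $B(0,\ee^{-4}\rho)$. By (F2) and Lemma~\ref{lem::harmonic}~(1),
\[
\int_\gamma F_{u,v,y}(\gamma^b)\,\omega_\gamma(v,\ud b)\ge c_1f_\eps(u,\gamma).
\]
Integrating against $\mu_u$, summing, and using the commutation relation, we obtain
\begin{equation}\label{eqn::long1}
c_1R_\eps\le\sum_{y\in Y_\rho}\sum_{u,v\in Q}\Theta_{u,v}[F_{u,v,y}]=\sum_{y\in Y_\rho}\sum_{u,v\in Q}\Theta_{v,u}[F_{u,v,y}].
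\end{equation}
For any segment $\gamma$, Lemma~\ref{lem::harmonic}~(2) together with (F2) and (F3) gives
\[
\int_\gamma F_{u,v,y}(\gamma^b)\,\omega_\gamma(u,\ud b)\le f_\eps(u,\gamma)\,G_{v,y}(\gamma)\,\frac{C\sqrt\eps\,\Im y}{\rho^2}.
\]
We sum over $u$ using (F1). Then~\eqref{eqn::long1} becomes
\begin{equation}\label{eqn::long2}
c_1R_\eps\le\frac{C\sqrt\eps}{\rho^2}\sum_{y\in Y_\rho}\Im y\sum_{v\in Q}\mu_v[G_{v,y}].
\end{equation}

\medbreak
Next, we bound the inner sum by a second use of the commutation relation. If $\gamma$ is a branch of $v$ with $G_{v,y}(\gamma)=1$, then $\hat\gamma$ ends at $\hat v$, and $|\hat v|\ge\rho/\ee$. Lemma~\ref{lem::harmonic}~(3) gives $\omega_\gamma(0,\gamma\setminus\gamma[t])\ge c(\rho/\ee)$. Moreover, $G_{v,y}(\gamma^b)=G_{v,y}(\gamma)$ for $b\in\gamma\setminus\gamma[t]$, and $G_{v,y}(\gamma^b)=0$ for $b\in\gamma[t]$. Therefore
\begin{equation}\label{eqn::long3}
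c(\rho/\ee)\sum_{v\in Q}\mu_v[G_{v,y}]\le\sum_{v\in Q}\Theta_{v,0}[G_{v,y}]=\sum_{v\in Q}\Theta_{0,v}[G_{v,y}]\le\mu_0\Big[\sum_{v\in Q}G_{v,y}\Big]\le|\mu_0|.
\end{equation}
Inserting~\eqref{eqn::long3} and~\eqref{eqn::sumY} into~\eqref{eqn::long2} completes the proof.
\end{proof}

\section{Characterization of radial $\SLE_2$ and of the uniform spanning tree}\label{sec::proofs}

We now derive the three theorems. The first follows from Proposition~\ref{prop::target} and the lemma below, and the other two follow from the first.

\subsection{Commuting families: proof of Theorem~\ref{thm::classification}}\label{subsec::classification}

\begin{lemma}\label{lem::driver}
Suppose that $(\mu_z)_{z\in Q}$ commutes and $0\in Q$. Let $m_0$ be the image of $\mu_0$ under the root map. Then $\mu_0=\int\PP(x;0)\,m_0(\ud x)$.
\end{lemma}

\begin{proof}
We may assume that $|\mu_0|=1$, since the case $\mu_0=0$ is trivial and the commutation relation is linear. Fix $T>0$. By Proposition~\ref{prop::target}, the process $(M_t(w))_{t<T}$ is a bounded continuous martingale under $\mu_0$ for every $w\in Q$ with $|w|<\ee^{-T}/8$. By continuity, the same holds for every $w$ in this disc. Taking Fourier coefficients on a circle, we see that the coefficients of $w$ and $w^2$ in the Taylor series of $(U_t+g_t(w))/(U_t-g_t(w))$ are martingales.

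Write $g_t(w)=\ee^tw+a_tw^2+\cdots$, and put
\[
N_t=\ee^t\,\overline{U_t},\qquad I_t=\int_0^tN_s\,\ud s.
\]
By~\eqref{eqn::loewner}, we have $\partial_ta_t=a_t+2\ee^{2t}\overline{U_t}$ and $a_0=0$, so $a_t=2\ee^tI_t$. Hence
\[
\frac{U_t+g_t(w)}{U_t-g_t(w)}=1+2N_t\,w+2\big(N_t^2+2N_tI_t\big)w^2+\cdots.
\]
Thus $N$ and $N^2+2NI$ are continuous complex martingales. With $[\cdot,\cdot]$ denoting the complex bilinear bracket, It\^o's formula gives
\[
\ud(N^2+2NI)=2(N+I)\,\ud N+\ud[N,N]+2N^2\,\ud t.
\]
It follows that $\ud[N,N]=-2N^2\,\ud t$.

Write $U_t=U_0\exp(\ii\xi_t)$ with $\xi$ continuous and $\xi_0=0$. Then $t-\ii\xi_t$ is a continuous logarithm of $N_t/N_0$, and
\[
\ud t-\ii\,\ud\xi=\frac{\ud N}{N}-\frac{\ud[N,N]}{2N^2}=\frac{\ud N}{N}+\ud t.
\]
So $\ud\xi=\ii\,\ud N/N$. The real process $\xi$ is therefore a continuous local martingale with $[\xi,\xi]_t=2t$. Since $T$ is arbitrary, L\'evy's theorem shows that $\xi/\sqrt2$ is a standard Brownian motion independent of $\LF_0$. This proves the lemma.
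\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm::classification}]
Suppose that the family commutes. Let $m_z$ be the image of $\mu_z$ under the root map. The commutation relation is preserved by M\"obius maps of $\U$, so Lemma~\ref{lem::driver} gives
\[
\mu_z=\int\PP(x;z)\,m_z(\ud x),\qquad\text{for all }z\in Q.
\]
We have $M_0(w)=H(w,U_0)$. If $\psi$ is a M\"obius map of $\U$ with $\psi(z)=0$, then $H(\psi(w),\psi(x))=H(w,x)/H(z,x)$. Hence Proposition~\ref{prop::target}, with $T=1$ and $t=0$, gives
\[
\frac{m_w(\ud x)}{H(w,x)}=\frac{m_z(\ud x)}{H(z,x)}
\]
whenever $z,w\in Q$ are within a fixed positive hyperbolic distance of each other. Any two points of $Q$ are joined by a finite chain of such steps. So this measure does not depend on $z$. Calling it $m$, we obtain~\eqref{eqn::classification}.

The total mass $|\mu_z|$ is the Poisson integral of $m$. It equals one on the dense set $Q$ if and only if $m$ is the uniform probability measure, in which case $\mu_z=\PP(\U;z)$.

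\medbreak
Conversely, fix distinct $z,w\in\U$ and a bounded Lipschitz function $F$ on segments. Put
\[
\Phi(x;z,w)=H(z,x)\int\PP(x;z)(\ud\gamma)\int_\gamma F(\gamma^b)\,\omega_\gamma(w,\ud b).
\]
By~\eqref{eqn::wilson}, the common initial segment of the branches of $z$ and $w$ has the same law in the two orders. Its root is that of both branches. Testing against $F$ times a function of the root, we find that $\Phi(x;z,w)=\Phi(x;w,z)$ for Lebesgue-almost every $x$.

Both sides are continuous in $x$. To see this, write $\gamma=\psi_x(\gamma_0)$, where $\gamma_0$ has law $\PP(1;0)$ and $\psi_x$ is the M\"obius map of $\U$ sending $(1,0)$ to $(x,z)$. The inner integral becomes
\[
\int_{\gamma_0}F\big(\psi_x(\gamma_0^b)\big)\,\omega_{\gamma_0}\big(\psi_x^{-1}(w),\ud b\big).
\]
The integrand is bounded, continuous in $b$, and continuous in $x$ uniformly in $b$. Every point of a curve is regular for Brownian motion, so $\omega_{\gamma_0}(v,\cdot)$ is weakly continuous in $v\in\U$. Bounded convergence then gives the continuity of $\Phi$.

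Thus $\Phi(x;z,w)=\Phi(x;w,z)$ for every $x$. Integrating against $m$ shows that the family~\eqref{eqn::classification} commutes.
\end{proof}

\subsection{Harmonic attachments: proof of Theorem~\ref{thm::tree}}\label{subsec::tree}

\begin{proof}[Proof of Theorem~\ref{thm::tree}]
The continuum wired UST has harmonic attachments: by~\eqref{eqn::wilson}, we may run Wilson's algorithm with the points of $S$ first and with $z$ last.

Conversely, suppose that $(\gamma_z)_{z\in Q}$ has harmonic attachments. Fix a finite set $S\subset Q$, possibly empty, and condition on $(\gamma_s)_{s\in S}$. The domain $\Omega_S=\U\setminus K_S$ is simply connected, since it is obtained by removing one segment at a time. The set $Q\cap\Omega_S$ is dense in it.

For $z\in Q\cap\Omega_S$, put $\beta_z=\gamma_z\setminus K_S$. This is a simple curve in $\Omega_S$ from a boundary point to $z$. A conformal map onto $\U$ sends a curve that ends at a boundary point to a curve that ends at a point of $\partial\U$~\cite[Proposition~2.14]{Pom92}. Hence $\beta_z$ is a branch of $z$ in $\Omega_S$. Let $\mu_z$ be its conditional law.

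Let $z,w\in Q\cap\Omega_S$ be distinct. If $\beta_z$ and $\beta_w$ meet, their intersection is a common initial segment, and its tip is
\[
X(w,S\cup\{z\})=X(z,S\cup\{w\}).
\]
Apply Definition~\ref{def::harmonic} to the set $S\cup\{z\}$ and the point $w$. It shows that the conditional law of this segment, on the event that the two curves meet, is the measure $\Theta_{z,w}$ in the domain $\Omega_S$. Applied to $S\cup\{w\}$ and $z$, it shows that the same law is $\Theta_{w,z}$.

There are only countably many pairs, so almost surely the family $(\mu_z)_{z\in Q\cap\Omega_S}$ commutes in $\Omega_S$. Mapping $\Omega_S$ onto $\U$ and applying Theorem~\ref{thm::classification}, we obtain $\mu_z=\PP(\Omega_S;z)$.

The branch $\gamma_z$ is recovered from $\beta_z$ and $(\gamma_s)_{s\in S}$ exactly as in Wilson's algorithm. The same is true of $\gamma_z$ when $z\in K_S$. By induction on $|S|$, every finite family of branches has the law given by Wilson's algorithm with the laws $\PP(\Omega;z)$.
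\end{proof}

\begin{remark}
The proof identifies the joint law of $k$ branches using Definition~\ref{def::harmonic} only for $|S|\le k$. In particular, if every pair of branches attaches according to harmonic measure, then every branch is a radial $\SLE_2$. We do not know whether this condition on pairs already determines the law of the whole tree.
\end{remark}

\subsection{Conformal invariance: proof of Theorem~\ref{thm::conformal}}\label{subsec::conformal}

\begin{proof}[Proof of Theorem~\ref{thm::conformal}]
The law $\QQ(\U;0)$ is invariant under rotations, so its root is uniform on $\partial\U$. By conformal invariance, the root under $\QQ(\Omega;w)$ is distributed according to harmonic measure seen from $w$, for every $\Omega$ and $w$.

Fix a countable dense set $Q\subset\U$ containing $0$, and put $\mu_z=\QQ(\U;z)$. Run Wilson's algorithm in the order $(z,w)$. Given $\gamma_z$, the branch of $w$ attaches to it at a point with law $\omega_{\gamma_z}(w,\cdot)$. Hence the common initial segment of $\gamma_z$ and $\gamma_w$, on the event that they meet, has law $\Theta_{z,w}$. In the order $(w,z)$, it has law $\Theta_{w,z}$. The pair of branches has the same law in both orders, so $(\mu_z)_{z\in Q}$ is a commuting family of probability measures.

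Theorem~\ref{thm::classification} gives $\QQ(\U;0)=\PP(\U;0)$, and conformal invariance extends this to every $\Omega$ and $z$.
\end{proof}

\end{document}
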